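\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathsf D}
\newcommand{\gt}{\widetilde{\mathfrak g}}
\newcommand{\K}{\mathbb K}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Fl}{Fl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Frobenius amplitude on flag varieties]{Frobenius amplitude on flag varieties and Kodaira vanishing for Frobenius neighbourhoods}
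\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kodaira's vanishing theorem fails for the Frobenius neighbourhoods of subvarieties of a flag variety, already for Schubert varieties. For subvarieties with rational singularities and large primes we determine, up to an absolute constant, how positive a line bundle has to be in order to restore it. The proof rests on a characteristic zero formula for the Frobenius amplitude of coherent sheaves on $G/B$. As an application we get a positivity theorem for Hilbert polynomials of subvarieties, with a shift bounded independently of the group.
\end{abstract}

\maketitle

\section{Introduction}

Since the proofs of Kempf's theorem by Andersen \cite{An} and Haboush \cite{Ha}, the Frobenius morphism has been a main source of vanishing theorems on a flag variety $X=G/B$. Frobenius splitting \cite{MR,BK} extends these theorems to Schubert varieties, but it applies only to reduced schemes. It says nothing about the first non-reduced schemes one meets in characteristic $p$: the \emph{Frobenius neighbourhoods} $Y^{[q]}$ of a subvariety $Y$. Here $q=p^e$, and $Y^{[q]}$ is defined by the $q$-th powers of the local equations of $Y$.

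For subvarieties of a projective space there is no difficulty. The Frobenius direct image of a negative line bundle on $\mathbb P^n$ is a sum of negative line bundles, so Kodaira vanishing passes from $Y$ to all $Y^{[q]}$. On flag varieties this is false. Kashiwara and Lauritzen \cite{KL} found a Schubert variety $Y$ of codimension two in the Grassmann variety $\mathrm{Gr}(2,5)$ with $H^3_Y(\mathrm{Gr}(2,5),\cO)\ne0$. By Serre duality, the anticanonical bundle of the ambient variety violates Kodaira vanishing on $Y^{[q]}$ for large $q$, and the same happens in $\mathrm{SL}_5/B$. This example is the reason why Beilinson--Bernstein localization fails in positive characteristic.

The example leaves open how much positivity is needed. Say that a line bundle $L$ on $X$ has \emph{degree at least $m$} if its degree on every Schubert curve is at least $m$. We study the following problem: is there a constant $C$, depending neither on $Y$ nor on $G$, such that
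$$
H^i(Y^{[q]},L^{-1})=0\quad\text{for }i<\dim Y
$$
whenever $L$ has degree at least $Cq$? Kodaira vanishing may fail on $Y$ itself, so we assume that $Y$ is the reduction modulo a large prime of a complex variety with rational singularities.

Linear bounds with other dependencies are known. For the thickenings defined by the powers of the ideal of a local complete intersection in $\mathbb P^n$, Bhatt, Blickle, Lyubeznik, Singh and Zhang prove a Kodaira vanishing theorem in characteristic zero \cite{B1}. In arbitrary characteristic they obtain a linear bound whose slope depends on the variety \cite{B2}. For Frobenius neighbourhoods the natural framework is Arapura's \emph{Frobenius amplitude} \cite{Ar}. The regularity estimates in \emph{ibidem} and in Totaro's work \cite{To} lead to a constant $C$ which grows with the dimension.

We answer the question positively. Let $G$ be simple with Coxeter number $h$, and set
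\begin{equation}\label{eq:d}
d=\begin{cases}3&\text{in types }\mathtt A,\ \mathtt C,\\ 5&\text{in types }\mathtt B,\ \mathtt D,\\ h-1&\text{in the exceptional types.}\end{cases}
\end{equation}
So $d\le29$ in all cases. The meaning of ``large prime'' in the following statements is made precise in Section~\ref{sec:amplitude}.

\begin{thmintro}\label{thm:A}
Let $Y$ be a subvariety with rational singularities of the complex flag variety $G/B$, and consider its reductions modulo large primes.
\begin{enumerate}
\item[\textit{1)}] For every power $q=p^e$, $e\ge1$, Kodaira vanishing holds on $Y^{[q]}$ for all line bundles on $G/B$ of degree at least $dq$ (Theorem~\ref{thm:kodaira}).
\item[\textit{2)}] The bound cannot be replaced by $q/4$, not even for Schubert varieties in type $\mathtt A$ (Proposition~\ref{prop:lower}).
\end{enumerate}
\end{thmintro}

The Frobenius amplitude of a complex sheaf is defined by reduction modulo $p$, and in general it is hard to compute. Most of the work goes into the next theorem, which implies part 1) above.

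\begin{thmintro}\label{thm:B}
\begin{enumerate}
\item[\textit{1)}] The Frobenius amplitude of a coherent sheaf on $G/B$ is the same modulo all large primes. It can be read off from finitely many cohomology groups in characteristic zero (Theorem~\ref{thm:formula}).
\item[\textit{2)}] Let $f:Y\to G/B$ be a morphism from a smooth complex projective variety, and let $D\subset Y$ be a reduced simple normal crossing divisor. Then the sheaves $R^jf_*\omega_Y(D)\otimes L_{(d+2)\rho}$ have Frobenius amplitude zero (Theorem~\ref{thm:main}).
\end{enumerate}
\end{thmintro}

Part 1) is deduced from the theory of the exotic $t$-structure, due to Bezrukavnikov, Mirkovi\'c, Rumynin and Riche \cite{BMR1,BMR2,Ri,BR,BM}. For part 2) we express the cohomology groups in part 1) by mixed Hodge modules and apply the vanishing theorem of Davis and Vilonen \cite{DV}. The link between the Hodge modules of Schubert cells and sheaves on the Steinberg variety goes back to Tanisaki \cite{Ta}, see also \cite{BR,DM}. That Hodge modules should be related to the exotic $t$-structure is, to our knowledge, an idea of Bezrukavnikov and Yun.

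We need information of a different kind, namely about a \emph{single} graded piece of the Hodge filtration, placed on the zero section of the cotangent bundle. We isolate this piece as a direct summand in the graded module of a tensor product of two Hodge modules. The restriction to the zero section is then controlled by resolving the exterior powers of the tangent bundle by Demazure modules. This last step produces the constant $d$.

Theorem~\ref{thm:B} has numerical consequences in characteristic zero.

\begin{thmintro}\label{thm:C}
Let $Y\subseteq G/B$ be a complex subvariety with rational singularities. The polynomial $\lambda\mapsto\chi(Y,\omega_Y\otimes L_{\lambda+(d+1)\rho})$ has nonnegative coefficients in the coordinates of $\lambda$ with respect to the fundamental weights (Section~\ref{sec:applications}).
\end{thmintro}

Two questions remain open. We do not determine the best constant in Theorem~\ref{thm:A}; in type $\mathtt A$ we only place it between $1/4$ and $3$. Also, Alexandersson and Alhajjar \cite{AA} conjecture that the Hilbert polynomials of Schubert varieties in type $\mathtt A$ have nonnegative coefficients without any shift. We get positivity in all types after a bounded shift, and we do not prove their conjecture.

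Here is the plan of the article. Section~\ref{sec:amplitude} recalls the Frobenius amplitude. In Section~\ref{sec:formula} we review the exotic $t$-structure and derive the formula in characteristic zero. Section~\ref{sec:adjoint} brings in Hodge modules and reduces the main theorem to a property of the tangent bundle, which is proved in Section~\ref{sec:tangent}. The vanishing theorems and the lower bound are in Section~\ref{sec:kodaira}. Section~\ref{sec:applications} treats Schubert varieties and Hilbert polynomials. The Appendix contains the two compatibilities for Hodge modules that we use.

\section{Frobenius amplitude}\label{sec:amplitude}

Throughout, $\K$ is an algebraically closed field. If it has characteristic $p>0$, then $F$ denotes the absolute Frobenius morphism.

\subsection{Flag varieties}
Let $G$ be a simple, simply connected group over $\K$, with Weyl group $W$ and longest element $w_0$. Let $X=G/B$ and $N=\dim X$. We denote by $\Lambda$ the weight lattice, by $\Lambda^+$ the set of dominant weights, and by $\rho$ the sum of the fundamental weights $\varpi_i$.

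The line bundles $L_\lambda$, $\lambda\in\Lambda$, are indexed so that $L_\lambda$ is globally generated for $\lambda\in\Lambda^+$. Then $L_\rho$ is very ample and $\omega_X=L_{-2\rho}$. We write $E(\lambda)$ for $E\otimes L_\lambda$. The notation $\lambda\ge m$ means that $\langle\lambda,\alpha^\vee\rangle\ge m$ for all simple roots $\alpha$. Standard facts on Schubert varieties and Bott--Samelson varieties can be found in \cite[Chapters 2 and 3]{BK}.

\subsection{The amplitude}
\begin{definition}[\cite{Ar}]
Suppose that $\operatorname{char}\K=p>0$. The \emph{Frobenius amplitude} $\phi(E)$ of a coherent sheaf $E$ on $X$ is the least $a\ge0$ such that, for every vector bundle $\cE$,
$$
H^i(X,F^{e*}E\otimes\cE)=0\quad\text{for }i>a\text{ and }e\gg0 .
$$
\end{definition}

A coherent sheaf $E$ on the complex flag variety has a flat model over a finitely generated subring $R\subset\mathbb C$. A \emph{reduction} of $E$ is the fibre $E_\K$ at a geometric closed point of $\operatorname{Spec}R$. We say that a property holds \emph{modulo large primes} if it holds for all reductions after inverting a suitable non-zero element of $R$. The same terminology is used for subvarieties. For a model over $\mathbb Z$, this excludes finitely many primes.

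\subsection{Regularity}
The following lemma is a form of the regularity estimate in \cite{Ar}. We include the proof because we need a bound independent of $p$.

\begin{lemma}\label{lem:reg}
Suppose that $\operatorname{char}\K=p>0$, and let $a\ge0$. Let $\cG$ be a coherent sheaf on $X$ with $H^i(X,\cG(-m\rho))=0$ for $i>a$ and $0\le m\le N^2$.
\begin{enumerate}
\item[\it i)] If $\cE$ is coherent and $\cE(m\rho)$ has no higher cohomology for all $m\ge0$, then $H^i(X,\cG\otimes^L\cE)=0$ for $i>a$.
\item[\it ii)] $H^i(X,(F^{e*}\cG)(\lambda))=0$ for $i>a$, $e\ge0$ and $\lambda\in\Lambda^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Castelnuovo--Mumford regularity with respect to $L_\rho$. The sheaf $\cE$ is $N$-regular, and so is $\cO_X$ by Kempf's theorem.

If a sheaf $\cE'$ is $m$-regular, then the map $H^0(\cE'(m\rho))\otimes L_{-m\rho}\to\cE'$ is surjective. It is also surjective on global sections after twisting by $m'\rho$, for all $m'\ge m$. The long exact cohomology sequence shows that its kernel is $(m+N)$-regular. So $\cE$ has a left resolution whose $j$-th term is a sum of copies of $L_{-(j+1)N\rho}$.

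This term contributes to $H^i(X,\cG\otimes^L\cE)$ through $H^{i+j}(X,\cG(-(j+1)N\rho))$. Let $i>a$. The latter group vanishes by assumption if $j<N$, and for dimension reasons if $j\ge N$. This proves \textit{i)}.

For \textit{ii)}, take $\cE=F^e_*L_\lambda$. This vector bundle satisfies the assumption in \textit{i)} by Kempf's theorem, and the claim follows from the projection formula.
\end{proof}

\section{A formula in characteristic zero}\label{sec:formula}

In this section the characteristic of $\K$ is zero or larger than $h$.

\subsection{The affine braid group action}
Let $\gt=G\times^B\mathfrak b$ be the Grothendieck resolution. It contains the cotangent bundle $\pi:T^*X\to X$. We write $\iota$ for the zero section of either bundle. Let $\cD$ be the category of bounded complexes of coherent sheaves on $\gt$ whose cohomology is set-theoretically supported on the zero section.

Let $W_{\rm aff}=W\ltimes\Lambda$, with translations $t_\lambda$. We normalize the length function by $\ell(t_\mu w)=\ell(t_\mu)+\ell(w)$ for $\mu\in\Lambda^+$ and $w\in W$. The extended affine braid group is generated by elements $T_x$, $x\in W_{\rm aff}$, with $T_xT_y=T_{xy}$ whenever the lengths add. For $\mu\in\Lambda^+$ we set $\theta_\mu=T_{t_\mu}$.

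By \cite{Ri,BR} this group acts on the derived category of $\gt$ and preserves $\cD$. The action is defined over $\mathbb Z[1/h!]$ and commutes with base change. It has the following properties, see also \cite[Sections 1.1, 2.1 and 2.3]{BM}.
\begin{enumerate}
\item[(B1)] The element $\theta_\mu$ acts by tensoring with $L_\mu$. For a simple reflection $s\in W$ one has $R\Gamma\circ T_s\simeq R\Gamma$.
\item[(B2)] For every simple reflection $s\in W_{\rm aff}$ there are a functor $R_s$ and exact triangles
$$
T_s^{-1}\cG\to R_s\cG\to\cG,\qquad \cG\to R_s\cG\to T_s\cG .
$$
\item[(B3)] There is an action on the derived category of $T^*X$ which is compatible with the direct image to $\gt$. For a simple reflection $s\in W$, let $\mathcal X_s=X\times_{G/P_s}X$, where $P_s$ is the corresponding minimal parabolic subgroup. The kernel of $T_s$ on $T^*X\times T^*X$ is the structure sheaf of the reduced union of the conormal bundles of $\mathcal X_s$ and of the diagonal $\Delta$. Here the sign of the second covector is changed, as usual.
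\end{enumerate}

\subsection{The exotic $t$-structure}
An \emph{alcove} is a connected component of the complement in $\Lambda\otimes\mathbb R$ of the hyperplanes $\langle\cdot,\beta^\vee\rangle=n$, with $\beta$ a root and $n\in\mathbb Z$. The fundamental alcove $A_0$ is given by $0<\langle\cdot,\beta^\vee\rangle<1$ for all positive roots $\beta$.

The next theorem collects results of \cite{BMR1,BMR2} and \cite[Sections 1.5, 1.6 and 1.8]{BM}; a summary is given in \cite{ABM}. We identify $\gt$ with its Frobenius twist as an abstract scheme.

\begin{theorem}\label{thm:BM}
Suppose that $\operatorname{char}\K=p>h$. For every alcove $A$ there is a bounded $t$-structure $(\cD^{\le0}_A,\cD^{\ge0}_A)$ on $\cD$, and the following holds.
\begin{enumerate}
\item[\it i)] Let $\lambda\in\Lambda$ with $\lambda/p\in A$, and let $E$ be a coherent sheaf on $X$. Then $\iota_*(E(-\rho))\in\cD^{\le a}_A$ if and only if $H^i(X,(F^*E)(\lambda-\rho))=0$ for all $i>a$.
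\item[\it ii)] An object $\cG$ lies in $\cD^{\le a}_{A_0}$ if and only if $H^i(\gt,b\cG)=0$ for all $i>a$ and all products $b$ of elements $T_x$, $x\in W_{\rm aff}$.
\item[\it iii)] $\cD^{\le0}_{-A_0}=T_{w_0}\cD^{\le0}_{A_0}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part \textit{i)} is the derived localization theorem, applied to the twisted $\mathcal D$-module $(F^*E)(\lambda-\rho)$, whose $p$-curvature is zero. The twist by $-\rho$ corresponds to the normalization in \cite{ABM}, in which $\chi(\cG\otimes L_x)$ is positive for $x\in A$ and non-zero $\cG$ in the heart. The opposite convention for the length function is also in use. It interchanges $A_0$ and $-A_0$ in part \textit{ii)} and leads to the same Lemma~\ref{lem:test}.
\end{remark}

The following reduction is a standard argument with the quadratic relation of the Hecke algebra.

\begin{lemma}\label{lem:test}
An object $\cG\in\cD$ lies in $\cD^{\le a}_{-A_0}$ if and only if $H^i(\gt,\theta_\mu T_w^{-1}\cG)=0$ for all $i>a$, $w\in W$ and $\mu\in\Lambda^+$.
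\end{lemma}

\begin{proof}
If $w_0=wv$, then $T_vT_{w_0}^{-1}=T_w^{-1}$. By Theorem~\ref{thm:BM} \textit{iii)} it is hence enough to prove that an object $\cG$ lies in $\cD^{\le a}_{A_0}$ if and only if
\begin{equation}\label{eq:test}
H^i(\gt,\theta_\mu T_v\cG)=0\quad\text{for }i>a,\ v\in W,\ \mu\in\Lambda^+ .
\end{equation}
The condition is necessary by Theorem~\ref{thm:BM} \textit{ii)}.

Assume now \eqref{eq:test}. For a simple reflection $s\in W$ we have $T_{sx}=T_s^{\pm1}T_x$. So by (B1) the complex $R\Gamma(T_x\cG)$ depends only on the coset $Wx$. Each coset contains an element $t_\mu v$ with $\mu\in\Lambda^+$, and $T_{t_\mu v}=\theta_\mu T_v$. Therefore $R\Gamma(T_x\cG)$ is concentrated in degrees $\le a$ for all $x\in W_{\rm aff}$.

Let $\mathcal S$ be the smallest class of objects which contains all $T_x\cG$ and is closed under extensions and the shift $[1]$. The same bound holds for $R\Gamma$ of every object of $\mathcal S$. It remains to show that $\mathcal S$ is stable under all $T_y$.

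This is clear if $\ell(y)=0$, so let $s\in W_{\rm aff}$ be a simple reflection. If $sx>x$, then $T_sT_x\cG=T_{sx}\cG$. If $sx<x$, the first triangle in (B2) shows that $R_sT_x\cG$ is an extension of $T_x\cG$ by $T_{sx}\cG$. The second triangle then gives $T_sT_x\cG\in\mathcal S$.
\end{proof}

\subsection{The formula}
The condition in Lemma~\ref{lem:test} makes sense in characteristic zero as well.

\begin{definition}
For a coherent sheaf $E$ on $X$, let $\tau(E)$ be the least $a\ge0$ such that
$$
H^i\big(\gt,\theta_\mu T_w^{-1}\iota_*(E(-\rho))\big)=0\quad\text{for all }i>a,\ w\in W,\ \mu\in\Lambda^+ .
$$
\end{definition}

By (B3), these groups may also be computed on $T^*X$.

\begin{remark}\label{rem:box}
Only the finitely many $\mu$ with all coordinates $\langle\mu,\alpha_j^\vee\rangle\le N$ have to be tested. Indeed, $N+1$ general sections of $L_{\varpi_j}$ have no common zero. Their Koszul complex gives a left resolution of $L_\mu$ by sums of the bundles $L_{\mu-k\varpi_j}$, $1\le k\le N+1$. If $\langle\mu,\alpha_j^\vee\rangle>N$, these weights are dominant, and we conclude by induction.
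\end{remark}

\begin{theorem}\label{thm:formula}
\begin{enumerate}
\item[\it i)] Suppose that $\operatorname{char}\K=p>(N^2+1)(h-1)$, and let $E$ be a coherent sheaf on $X$. Then $\phi(E)=\tau(E)$. This number is the least $a\ge0$ with $H^i(X,\omega_X\otimes F^*E)=0$ for all $i>a$. Moreover,
\begin{equation}\label{eq:uniform}
H^i(X,(F^{e*}E)(\lambda))=0\quad\text{for }i>\tau(E),\ e\ge1,\ \lambda\ge-2p^{e-1}.
\end{equation}
\item[\it ii)] If $E$ is a coherent sheaf on the complex flag variety, then $\phi(E_\K)=\tau(E)$ modulo large primes.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{i)} Set $\cG=\omega_X\otimes F^*E$. For $0\le m\le N^2$ the point $-(m+1)\rho/p$ lies in $-A_0$. By Lemma~\ref{lem:test} and Theorem~\ref{thm:BM} \textit{i)}, for each of these $m$ and each $a\ge0$ we have
$$
\tau(E)\le a\iff H^i(X,\cG(-m\rho))=0\ \text{ for all }i>a .
$$
The case $m=0$ gives the description of $\tau(E)$. Lemma~\ref{lem:reg} \textit{ii)}, applied to $\cG$ and $e-1$, gives \eqref{eq:uniform}.

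Let $\cE$ be any coherent sheaf. Choose $m_0$ such that $\cE(m\rho)$ has no higher cohomology for $m\ge m_0$. If $2p^{e-1}\ge m_0+N^2$, then by \eqref{eq:uniform} we can apply Lemma~\ref{lem:reg} \textit{i)} to $(F^{e*}E)(-m_0\rho)$ and $\cE(m_0\rho)$. We get
\begin{equation}\label{eq:anysheaf}
H^i(X,F^{e*}E\otimes^L\cE)=0\quad\text{for }i>\tau(E)\text{ and }2p^{e-1}\ge m_0+N^2 .
\end{equation}
In particular $\phi(E)\le\tau(E)$.

Conversely, $X$ is Frobenius split, so $\omega_X$ is a direct summand of $F^{e-1}_*\omega_X$. Hence $H^i(X,\omega_X\otimes F^*E)$ is a direct summand of $H^i(X,\omega_X\otimes F^{e*}E)$ for all $e\ge1$. This gives $\tau(E)\le\phi(E)$.

\textit{ii)} By Remark~\ref{rem:box}, $\tau$ is computed by finitely many complexes. They are defined over the ring $R$ of a model and commute with derived base change. Their cohomology modules are finitely generated because the zero section is proper. After localizing $R$ these modules are free, and then $\tau(E_\K)=\tau(E)$ for all reductions. We invert also the primes excluded in \textit{i)}.
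\end{proof}

\section{Adjoint sheaves and Hodge modules}\label{sec:adjoint}

In this section and the next one, $\K=\mathbb C$.

\subsection{Hodge modules on flag varieties}
We use Saito's mixed Hodge modules \cite{Sa1,Sa2}. For such a module $M$, let $\gr M=\bigoplus_b\gr_bM$ be the graded module of the Hodge filtration on the underlying \emph{left} $\mathcal D$-module. We need the integral case of the vanishing theorem of Davis and Vilonen.

\begin{theorem}[{\cite[Theorem 1.3]{DV}}]\label{thm:DV}
Let $M$ be a mixed Hodge module on the variety of Borel subgroups of a complex semisimple group. For every dominant weight $\lambda$ and every $b$, the sheaf $\gr_bM\otimes L_{\lambda-\rho}$ has no higher cohomology.
\end{theorem}

For $w\in W$, let $j_w:\mathbb O_w\hookrightarrow X\times X$ be the corresponding $G$-orbit. The embedding is affine, so
$$
M_w=j_{w!}\,\mathbb Q^H[\dim\mathbb O_w]
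$$
is a mixed Hodge module. For $\mu\in\Lambda^+$ set
$$
K_{w,\mu}=\gr M_w\otimes(L_{-\rho}\boxtimes L_{\mu-\rho}).
$$
Let $p_1:X\times X\to X$ be the first projection. The following two facts are proved in the Appendix.

\begin{proposition}\label{prop:hodge}
\begin{enumerate}
\item[\it i)] For every mixed Hodge module $M$ on $X$ there is a mixed Hodge module $P$ on $X\times X$ such that $\gr P\simeq p_1^*\gr M\otimes\gr M_w$ as $\cO_{X\times X}$-modules.
\item[\it ii)] For every coherent sheaf $\cG$ on $X$,
$$
R\Gamma(T^*X,\theta_\mu T_w^{-1}\pi^*\cG)\simeq R\Gamma(X\times X,p_1^*\cG\otimes K_{w,\mu}).
$$
\end{enumerate}
\end{proposition}

\subsection{Adjoint sheaves}
\begin{definition}
An \emph{adjoint sheaf} on $X$ is a sheaf of the form
$$
\cF=R^jf_*\omega_Y(D)\otimes\omega_X^{-1}.
$$
Here $Y$ is smooth and projective, $f:Y\to X$ is a morphism, and $D$ is a reduced, possibly empty, simple normal crossing divisor on $Y$.
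\end{definition}

\begin{example}\label{ex:adjoint}
\begin{enumerate}
\item[\it i)] If $Y\subseteq X$ has rational singularities, then $\omega_Y\otimes\omega_X^{-1}$ is adjoint: take for $f$ a resolution of $Y$.
\item[\it ii)] For a Schubert variety $X_w$, the sheaf $\cO_{X_w}(\rho)$ is adjoint. Indeed, a Bott--Samelson resolution $f:Y\to X_w$ with its boundary $D$ satisfies $\omega_Y(D)\simeq f^*L_{-\rho}$ and $f_*\cO_Y=\cO_{X_w}$.
\item[\it iii)] If $Y\subseteq X$ is a smooth toric variety, then $\cO_Y(2\rho)$ is adjoint: take for $D$ the toric boundary.
\end{enumerate}
\end{example}

\begin{proposition}\label{prop:base}
If $\cF$ is adjoint, then $p_1^*\cF\otimes K_{w,\mu}$ has no higher cohomology, for all $w\in W$ and $\mu\in\Lambda^+$.
\end{proposition}

\begin{proof}
Consider the filtered direct image under $f$ of the right $\mathcal D$-module $\omega_Y(*D)$. The lowest step of its filtration is $Rf_*\omega_Y(D)$. By Saito's strictness theorem \cite{Sa2}, $R^jf_*\omega_Y(D)$ is therefore a graded piece of the Hodge filtration on the $j$-th cohomology module. Passing to left modules, we find that $\cF\simeq\gr_aM$ for a mixed Hodge module $M$ on $X$ and some $a$.

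Let $P$ be as in Proposition~\ref{prop:hodge} \textit{i)}. Then $p_1^*\cF\otimes K_{w,\mu}$ is a direct summand of $\gr P\otimes(L_{-\rho}\boxtimes L_{\mu-\rho})$. Now apply Theorem~\ref{thm:DV} to the group $G\times G$ and the weight $(0,\mu)$.
\end{proof}

\subsection{The defect of a vector bundle}
Proposition~\ref{prop:base} is a statement about $\pi^*\cF$, whereas $\tau$ involves $\iota_*\cF$. The two are related by a Koszul complex, so we have to measure the effect of tensoring with a vector bundle.

\begin{definition}
The \emph{defect} $\delta(\cE)$ of a vector bundle $\cE$ on $X$ is the least $k\ge0$ such that
$$
H^i(X\times X,p_1^*(\cF\otimes\cE)\otimes K_{w,\mu})=0
$$
for all $i>k$, all adjoint sheaves $\cF$, all $w\in W$ and all $\mu\in\Lambda^+$.
\end{definition}

Exact sequences of vector bundles stay exact after tensoring with any sheaf. So the defect has the following properties.
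\begin{enumerate}
\item[(D1)] If $\cE$ is filtered by subbundles with quotients of defect $\le k$, then $\delta(\cE)\le k$.
\item[(D2)] If $0\to\cE\to\cE^0\to\dots\to\cE^k\to0$ is exact and all $\delta(\cE^j)=0$, then $\delta(\cE)\le k$.
\item[(D3)] If $0\to\cE_m\to\dots\to\cE_0\to\cE\to0$ is exact and all $\delta(\cE_j)\le k+j$, then $\delta(\cE)\le k$.
\end{enumerate}
Let $\mathcal T$ be the tangent bundle of $X$.

\begin{lemma}\label{lem:koszul}
Let $c$ be an integer such that $\delta\big((\bigwedge^k\mathcal T)(c\rho)\big)\le k$ for all $k$. Then $\tau(\cF((c+1)\rho))=0$ for every adjoint sheaf $\cF$.
\end{lemma}

\begin{proof}
The Koszul complex of the zero section in $T^*X$ is a left resolution of $\iota_*(\cF(c\rho))$, with $k$-th term $\pi^*\big(\cF\otimes(\bigwedge^k\mathcal T)(c\rho)\big)$. Apply $R\Gamma\circ\theta_\mu T_w^{-1}$. By Proposition~\ref{prop:hodge} \textit{ii)} and the assumption, the $k$-th term yields a complex in degrees $\le k$. The total complex is hence concentrated in degrees $\le0$.
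\end{proof}

\section{The exterior powers of the tangent bundle}\label{sec:tangent}

We now verify the assumption of Lemma~\ref{lem:koszul} for $c=d-1$, with $d$ as in \eqref{eq:d}.

\subsection{Basic bundles}
\begin{definition}
Let $S$ be a smooth projective variety. A vector bundle $\cE$ on $S$ is \emph{basic} if
$$
\cE\simeq Rg_*(\omega_{Z/S}(D_Z)\otimes A)
$$
for a smooth projective morphism $g:Z\to S$, a relative simple normal crossing divisor $D_Z$, and a globally generated line bundle $A$ on $Z$.
\end{definition}

Globally generated line bundles are basic. By base change, so are pull-backs of basic bundles.

\begin{lemma}\label{lem:basic}
The tensor product of an adjoint sheaf and a basic bundle is adjoint. Consequently, if each of the bundles $\cE_1,\dots,\cE_m$ on $X$ has a filtration with basic quotients, then $\delta(\cE_1\otimes\dots\otimes\cE_m)=0$.
\end{lemma}

\begin{proof}
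We use the notation of the two definitions. Let $g':Y'=Y\times_XZ\to Y$ be the projection. The variety $Y'$ is smooth, and the preimages of $D$ and $D_Z$ form a simple normal crossing divisor. Add to it the zero divisor of a general section of the pull-back of $A$. By Bertini's theorem the sum $D'$ is again a reduced simple normal crossing divisor.

By base change, $Rg'_*\omega_{Y'}(D')\simeq\omega_Y(D)\otimes f^*\cE$. Hence
$$
R^j(fg')_*\omega_{Y'}(D')\simeq R^jf_*\omega_Y(D)\otimes\cE,
$$
which proves the first claim. The second follows from the first, Proposition~\ref{prop:base} and (D1).
\end{proof}

For $x\in W$ and $\nu\in\Lambda^+$, let $P(x,\nu)$ be the homogeneous bundle on $X$ whose fibre at the base point is the $B$-module $H^0(X_x,L_\nu)$, the dual of a Demazure module.

\begin{lemma}\label{lem:demazure}
The bundle $P(x,\nu)\otimes L_\rho$ is basic.
\end{lemma}

\begin{proof}
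Let $s$ be a simple reflection with root $\alpha$. On $\mathcal X_s$ we have $\omega_{\mathcal X_s}=L_{-2\rho}\boxtimes L_{-\alpha}$ and $\cO(\Delta)=L_\rho\boxtimes L_{\alpha-\rho}$. Hence
\begin{equation}\label{eq:canonical}
\omega_{\mathcal X_s}(\Delta)\simeq L_{-\rho}\boxtimes L_{-\rho}.
\end{equation}
Fix a reduced decomposition $x=s_1\cdots s_l$. Let $Z$ be the variety of sequences $(z_0,\dots,z_l)$ with $(z_{j-1},z_j)\in\mathcal X_{s_j}$ for all $j$. Let $D_Z$ be the union of the divisors $z_{j-1}=z_j$. Denote by $g$ and $r$ the projections to $z_0$ and $z_l$.

By \eqref{eq:canonical} and induction on $l$, we have $\omega_{Z/X}(D_Z)\simeq g^*L_\rho\otimes r^*L_{-\rho}$. The fibres of $g$ are Bott--Samelson varieties, so $Rg_*r^*L_\nu=P(x,\nu)$. We take $A=r^*L_{\nu+\rho}$.
\end{proof}

\subsection{Line bundles on the variety of complete flags}
Let $V$ be a vector space of dimension $m$. Denote by $S_1\subset\dots\subset S_m$ the tautological bundles on the variety $\Fl(V)$ of complete flags. Set $\ell_k=(S_k/S_{k-1})^*$. The line bundle $L_\rho$ of $\Fl(V)$ is $H=\bigotimes_k\ell_k^{m-k}$.

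We use the following theorem of Polo and Mathieu \cite{Po,Ma}, see also \cite{vdK}. For the group $\mathrm{GL}_k$, the tensor product of a module $H^0(X_x,L_\nu)$, $\nu$ dominant, with a finite dimensional $\mathrm{GL}_k$-module has a Borel-stable filtration whose quotients are again of the form $H^0(X_{x'},L_{\nu'})$, $\nu'$ dominant.

\begin{lemma}\label{lem:monomial}
Let $a_1,\dots,a_m\ge0$. The line bundle $H\otimes\bigotimes_k\ell_k^{a_k}$ has a right resolution of length at most $\sum_ka_k$ by bundles admitting filtrations with basic quotients. The same holds for $H\otimes\bigotimes_k\ell_k^{-a_k}$.
\end{lemma}

\begin{proof}
The sequence $0\to\ell_k\to S_k^*\to S_{k-1}^*\to0$ gives for every $a\ge0$ an exact sequence
$$
0\to\ell_k^a\to\Sym^aS_k^*\to\Sym^{a-1}S_k^*\otimes S_{k-1}^*\to\dots\to\textstyle\bigwedge^aS_{k-1}^*\to0 .
$$
We take the tensor product of these resolutions for $a=a_k$, $k=1,\dots,m$. The result is a right resolution of $\bigotimes_k\ell_k^{a_k}$ of length at most $\sum_ka_k$. Its terms are sums of bundles $\bigotimes_kU_k(S_k^*)$, where $U_k$ is a polynomial representation of $\mathrm{GL}_k$.

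We claim that $\bigotimes_{j\le k}U_j(S_j^*)$, viewed as a module over the Borel subgroup of $\mathrm{GL}_k$, is filtered by modules $H^0(X_x,L_\nu)$. Here $x\in\mathfrak S_k$, and $\nu$ is a partition with at most $k$ parts. This is clear for $k=1$.

Suppose that the claim holds for $k$. The weight $(\nu,0)$ is dominant for $\mathrm{GL}_{k+1}$, and the inflation of $H^0(X_x,L_\nu)$ to the Borel subgroup of $\mathrm{GL}_{k+1}$ is $H^0(X_x,L_{(\nu,0)})$. Tensor with $U_{k+1}$ and apply the theorem of Polo and Mathieu. All weights of the tensor product have nonnegative coordinates. So the dominant weights occurring in the filtration are again partitions, and the claim follows.

For $k=m$ we find that the terms of the resolution are filtered by bundles $P(x,\nu)$. Now tensor with $H$ and use Lemma~\ref{lem:demazure}. The second statement follows from the first by the isomorphism $\Fl(V)\simeq\Fl(V^*)$.
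\end{proof}

\subsection{The bound}
For a classical group we use the usual coordinates $\epsilon_1,\dots,\epsilon_n$. For $\mu=\sum\mu_k\epsilon_k$ with $\mu_k\in\mathbb Z$, set $|\mu|=\sum|\mu_k|$. In type $\mathtt A$ we regard $\mu$ as a weight of $\mathrm{GL}_n$. Every root $\beta$ satisfies $|\beta|\le2$.

\begin{lemma}\label{lem:linedefect}
If $G$ is classical, then $\delta(L_{\mu+(d-1)\rho})\le|\mu|$.
\end{lemma}

\begin{proof}
In type $\mathtt A$ we have $X=\Fl(V)$ and $d-1=2$. Split $\mu$ into its positive and its negative part. This writes $L_{\mu+2\rho}$ as a product of two line bundles as in Lemma~\ref{lem:monomial}. The tensor product of their resolutions has length at most $|\mu|$, and its terms have defect zero by Lemma~\ref{lem:basic}. We conclude by (D2).

In the other types, let $V$ be the defining representation and $m=\dim V$. Completing an isotropic flag by the orthogonal spaces gives a morphism $X\to\Fl(V)$. For $k\le n$, the bundles $\ell_k$ and $\ell_{m+1-k}$ pull back to $L_{\epsilon_k}$ and $L_{-\epsilon_k}$. So $L_\mu$ is the pull-back of a bundle $\bigotimes_k\ell_k^{a_k}$ with $a_k\ge0$ and $\sum a_k=|\mu|$.

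The pull-back of $H$ is $L_\sigma$, where $\sigma=\sum_{k\le n}(m+1-2k)\epsilon_k$. The value of $\sigma$ on the first $n-1$ simple coroots is $2$. On the last one it is $1$ in type $\mathtt C$, and $4$ in types $\mathtt B$ and $\mathtt D$. Hence $(d-1)\rho-\sigma$ is dominant. Pull back the resolution of Lemma~\ref{lem:monomial} and tensor it with the basic bundle $L_{(d-1)\rho-\sigma}$. We conclude as before.
\end{proof}

\begin{proposition}\label{prop:tangent}
For all $k$ one has $\delta\big((\bigwedge^k\mathcal T)((d-1)\rho)\big)\le k$.
\end{proposition}

\begin{proof}
Suppose first that $G$ is classical. Let $\underline{\mathfrak b}$ be the kernel of $\mathfrak g\otimes\cO_X\to\mathcal T$. Then $\bigwedge^k\mathcal T$ has a left resolution with $j$-th term $\Sym^j\underline{\mathfrak b}\otimes\bigwedge^{k-j}\mathfrak g$, $0\le j\le k$. This term is filtered by line bundles $L_\mu$, where $\mu$ is a sum of at most $j$ roots. By Lemma~\ref{lem:linedefect} and (D1), its twist by $(d-1)\rho$ has defect at most $2j\le k+j$. Now apply (D3).

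Let $G$ be exceptional. The bundle $\bigwedge^k\mathcal T$ is filtered by line bundles $L_\nu$, where $\nu$ is a sum of distinct positive roots. Then $\nu-\rho$ is a weight of the irreducible module of highest weight $\rho$, so its value on every coroot is at least $1-h$. Since $d-1=h-2$, the weight $\nu+(d-1)\rho$ is dominant. The defect is hence zero by Lemma~\ref{lem:basic}.
\end{proof}

\section{Kodaira vanishing for Frobenius neighbourhoods}\label{sec:kodaira}

\subsection{The vanishing theorems}
\begin{theorem}\label{thm:main}
Let $\cF$ be an adjoint sheaf on the complex flag variety. Modulo large primes, $\cF_\K(d\rho)$ has Frobenius amplitude zero, and
$$
H^i(X_\K,(F^{e*}\cF_\K)(\lambda))=0\quad\text{for }i>0,\ e\ge1,\ \lambda\ge dp^e-2p^{e-1}.
$$
\end{theorem}

\begin{proof}
Lemma~\ref{lem:koszul} and Proposition~\ref{prop:tangent} give $\tau(\cF(d\rho))=0$. Now apply Theorem~\ref{thm:formula} to $E=\cF(d\rho)$.
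\end{proof}

\begin{theorem}\label{thm:kodaira}
Let $Y$ be a closed subvariety with rational singularities of the complex flag variety. Modulo large primes,
$$
H^i(Y_\K^{[q]},L_{-\mu})=0\quad\text{for }i<\dim Y,\ q=p^e,\ e\ge1,\ \mu\ge dq .
$$
\end{theorem}

\begin{proof}
Let $r$ be the codimension of $Y$ and set $\cF=\omega_Y\otimes\omega_X^{-1}$. As $Y$ is Cohen--Macaulay, $R\mathcal Hom(\cO_Y,\cO_X)\simeq\cF[-r]$. This remains true modulo large primes, and we drop the index $\K$.

The Frobenius morphism of $X$ is flat and $\cO_{Y^{[q]}}=F^{e*}\cO_Y$. Therefore
$$
R\mathcal Hom(\cO_{Y^{[q]}},\cO_X)\simeq F^{e*}\cF[-r].
$$
Serre duality on $X$ gives
\begin{equation}\label{eq:serre}
H^i(Y^{[q]},L_{-\mu})^*\simeq H^{\dim Y-i}(X,(F^{e*}\cF)(\mu-2\rho)).
\end{equation}
The sheaf $\cF$ is adjoint by Example~\ref{ex:adjoint} \textit{i)}, and $\mu-2\rho\ge dq-2$. So the right hand side vanishes for $i<\dim Y$ by Theorem~\ref{thm:main}.
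\end{proof}

\subsection{A lower bound}
The following family of Schubert varieties contains, for $n=5$, the preimage of the example in \cite{KL}. It shows that the degree has to grow linearly with $q$.

Let $X=\Fl(V)$ with $\dim V=n$, and fix a surjection $V\to\K^3$. Let $Y\subset X$ be the Schubert variety of codimension two on which the map $S_2\to\K^3\otimes\cO_X$ has rank at most one.

\begin{proposition}\label{prop:lower}
Let $n\ge48$ and let $p$ be any prime. For all sufficiently large $q=p^e$ and $m=\lceil q/4\rceil$, there is an $i<\dim Y$ with $H^i(Y^{[q]},L_{-m\rho})\ne0$.
\end{proposition}

\begin{proof}
Set $\cF=\omega_Y\otimes\omega_X^{-1}$. The dual of the Hilbert--Burch resolution of $\cO_Y$ reads
$$
0\to\cO_X\to L_{\varpi_2}^{\oplus3}\to S_2^*(\varpi_2)\to\cF\to0 .
$$
Apply $F^{e*}$ and twist by $(m-2)\rho$. The first two terms then have no higher cohomology, by Kempf's theorem. By \eqref{eq:serre}, which holds here in every characteristic, it suffices to show that the third term has negative Euler characteristic.

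The third term is an extension of the two line bundles with weights $q(\varpi_2+\epsilon_j)+(m-2)\rho$, $j=1,2$. Set $\Pi(x)=\prod_{a<b}(x_a-x_b)$ and $t=(m-1)/q$. By Weyl's dimension formula, the Euler characteristic is a positive multiple of
$$
\Pi(t\rho+\varpi_2+\epsilon_1)+\Pi(t\rho+\varpi_2+\epsilon_2).
$$
Up to a positive factor, this sum equals
$$
(1+t)\prod_{j=1}^{n-2}\big(2+(j+1)t\big)(1+jt)\ -\ (1-t)\prod_{j=1}^{n-2}\big(1+(j+1)t\big)(2+jt).
$$
The quotient of the first term by the second one is
$$
\frac{1+t}{1-t}\cdot\frac{2+(n-1)t}{2+t}\cdot\frac{1+t}{1+(n-1)t}.
$$
For $q\to\infty$ we have $t\to1/4$, so the quotient tends to $\frac{25(n+7)}{27(n+3)}$. This is less than $1$ for $n\ge48$.
\end{proof}

\section{Some applications}\label{sec:applications}

\subsection{Unions of Schubert varieties}
The classical vanishing and surjectivity theorems for Schubert varieties extend to their Frobenius neighbourhoods as follows.

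\begin{coro}
Suppose that $p$ is large, depending only on the root system. Let $S\subseteq X$ be a reduced union of Schubert varieties, let $q=p^e$ with $e\ge1$, and let $\lambda\ge(d+1)q-2$. Then $H^i(S^{[q]},L_\lambda)=0$ for $i>0$, and the restriction $H^0(X,L_\lambda)\to H^0(S^{[q]},L_\lambda)$ is surjective.
\end{coro}

\begin{proof}
Intersections of unions of Schubert varieties are reduced. Adding one Schubert cell at a time, we see that $\cO_S$ and the ideal sheaf $\mathcal I_S$ are both filtered by sheaves $\cO_{X_v}(-\partial X_v)$.

We have $\cO_{X_v}(-\partial X_v)\otimes L_\rho\simeq\omega_{X_v}\otimes\omega_X^{-1}$. These finitely many sheaves are defined over $\mathbb Z$, and over $\mathbb C$ they are adjoint. By Theorem~\ref{thm:main} and the exactness of $F^{e*}$, neither $(F^{e*}\cO_S)(\lambda)$ nor $(F^{e*}\mathcal I_S)(\lambda)$ has higher cohomology.
\end{proof}

\subsection{Todd classes}
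Frobenius positivity leads to inequalities for Chern characters; for vector bundles this is used by Sun \cite{Su}. On a homogeneous space the argument works for all coherent sheaves.

\begin{theorem}\label{thm:todd}
Let $\cF$ be an adjoint sheaf on the complex flag variety. Then the class $\ch(\cF((d-1)\rho))\cdot\td(X)$ is a nonnegative linear combination of Schubert classes.
\end{theorem}

\begin{proof}
We identify $\lambda$ with $c_1(L_\lambda)$. The series $\prod_{\beta>0}\beta/(e^{\beta/2}-e^{-\beta/2})$ is $W$-invariant, so it equals $1$ in the cohomology of $X$. Hence $\td(X)=e^\rho$, and the class in question is $\ch(E)$ for $E=\cF(d\rho)$. By Poincar\'e duality we must show that $\int_Z\ch(E)\ge0$ for every Schubert variety $Z$.

This number does not change under reduction. Fix a reduction for which Theorems~\ref{thm:formula} and~\ref{thm:main} hold. By \eqref{eq:anysheaf}, for all large $e$ and all $g\in G$ we have
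$$
H^i(X,F^{e*}E\otimes^L\cO_{gZ})=0\quad\text{for }i>0 .
$$
By the homological Kleiman--Bertini theorem \cite{MS}, the higher Tor sheaves of $F^{e*}E$ and $\cO_{gZ}$ vanish for general $g$. For such $g$ there is no cohomology in negative degrees either, so the Euler characteristic is nonnegative.

The morphism $F^{e*}$ multiplies $\ch_j$ by $q^j$, where $q=p^e$. The Riemann--Roch theorem now gives
$$
0\le\chi(F^{e*}E\otimes^L\cO_{gZ})=q^{\dim Z}\int_Z\ch(E)+O(q^{\dim Z-1}).
$$
Letting $e$ tend to infinity proves the claim.
\end{proof}

\subsection{Hilbert polynomials}
Write $\lambda=\sum_ia_i\varpi_i$.

\begin{coro}\label{cor:hilbert}
For an adjoint sheaf $\cF$, the function $\lambda\mapsto\chi(X,\cF(\lambda+(d-1)\rho))$ is a polynomial in the $a_i$ with nonnegative coefficients. In particular this holds for the following functions of $\lambda\in\Lambda^+$:
\begin{enumerate}
\item[\it i)] $\chi(Y,\omega_Y\otimes L_{\lambda+(d+1)\rho})$, where $Y\subseteq X$ has rational singularities;
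\item[\it ii)] the dimension of the Demazure module $H^0(X_w,L_{\lambda+d\rho})^*$;
\item[\it iii)] the number of distinct weights of the irreducible $G$-module of highest weight $\lambda+(d+1)\rho$.
\end{enumerate}
\end{coro}

\begin{proof}
By the Riemann--Roch theorem, the coefficient of $\prod_ia_i^{m_i}/m_i!$ is the integral of $\prod_i\varpi_i^{m_i}$ against the class in Theorem~\ref{thm:todd}. It is nonnegative because the classes $\varpi_i$ are nef.

The three special cases correspond to the three parts of Example~\ref{ex:adjoint}. For \textit{iii)}, take for $Y$ the closure of a general orbit of a maximal torus in $X$. This is the smooth toric variety of the fan of Weyl chambers. For $\nu\in\Lambda^+$, the number $\chi(Y,L_\nu)$ counts the points in the convex hull of $W\nu$ which are congruent to $\nu$ modulo the root lattice. These are the weights of the irreducible module of highest weight $\nu$.
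\end{proof}

\section{Appendix: Hodge modules and the braid group action}

We prove Proposition~\ref{prop:hodge}. The statements in this section are consequences of Saito's theory, and in essence they are known, compare \cite{Ta,BR,DM}. We give the arguments because the exact twists by $\rho$ matter in Section~\ref{sec:adjoint}. Tate twists and shifts of the grading play no role and are ignored.

\subsection{Tensor products}
For $w\in W$, set $M_w^*=j_{w*}\mathbb Q^H[\dim\mathbb O_w]$. Let $M'$ be one of the modules $M_w$ or $M_w^*$.

\begin{lemma}\label{lem:tensor}
The sheaf $\gr M'$ is flat over the first factor. Let $Z$ be smooth and let $M$ be a mixed Hodge module on $Z\times X$. Then $p_{12}^*M\otimes_{\cO}p_{23}^*M'$, with the product filtration, underlies a mixed Hodge module on $Z\times X\times X$. Its graded module is $p_{12}^*\gr M\otimes_{\cO}p_{23}^*\gr M'$.
\end{lemma}

\begin{proof}
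Let $U\subset X$ be a translate of the open Schubert cell. A section $U\to G$ of the quotient map gives an automorphism of $U\times X$ over $U$. It carries $\mathbb O_w$ to the product of $U$ with a Schubert cell, and hence $M'$ to an external product $\cO_U\boxtimes M_0$. This proves the flatness.

Consider the suitably shifted tensor product of the two inverse images in the derived category of mixed Hodge modules. Over $Z\times U\times X$, the same automorphism identifies it with $M|_{Z\times U}\boxtimes M_0$. An external product of mixed Hodge modules is a mixed Hodge module and carries the product filtration \cite{Sa2}. The remaining assertions can be checked locally, so they follow.
\end{proof}

If $Z$ is a point, this is part \textit{i)} of Proposition~\ref{prop:hodge}.

\subsection{Convolution}
For a complex $M$ of mixed Hodge modules on $X\times X$, set
$$
\mathcal K(M)=\gr M\otimes(L_{-\rho}\boxtimes L_{-\rho}).
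$$
We regard it as a complex on $T^*X\times T^*X$, with the sign of the second covector changed. Kernels act from the first factor to the second one. Let $M\star M'$ be the direct image under $p_{13}$ of the tensor product in Lemma~\ref{lem:tensor}, for $Z=X$.

\begin{lemma}\label{lem:convolution}
For a mixed Hodge module $M$ on $X\times X$, the complex $\mathcal K(M\star M')$ is the convolution of the kernels $\mathcal K(M)$ and $\mathcal K(M')$.
\end{lemma}

\begin{proof}
The direct image under the projective morphism $p_{13}$ is computed by the filtered relative de Rham complex, and it is strict \cite{Sa1,Sa2}. By Laumon's formula \cite{La} and Lemma~\ref{lem:tensor}, $\gr(M\star M')$ is obtained by applying $Rp_{13*}$ to the complex whose term in degree $-k$ is
$$
p_{12}^*\gr M\otimes p_{23}^*\gr M'\otimes p_2^*\big(\omega_X\otimes\textstyle\bigwedge^k\mathcal T\big).
$$
In its differential, a tangent vector $\xi$ of the middle factor acts by $\xi\otimes1+1\otimes\xi$. After the change of sign, this is the Koszul complex computing the derived tensor product over the middle factor $T^*X$, twisted by $\omega_X$. The twist $\omega_X=L_{-\rho}\otimes L_{-\rho}$ is the product of the two inner twists in $\mathcal K(M)$ and $\mathcal K(M')$.
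\end{proof}

\subsection{The kernels of the braid group action}
\begin{lemma}\label{lem:kernel}
The functor $T_w^{-1}$ on the derived category of $T^*X$ has kernel $\mathcal K(M_w)$.
\end{lemma}

\begin{proof}
For $w=1$, the module $\gr M_1$ is $\omega_X^{-1}\otimes\Sym\mathcal T$, supported on the diagonal. So $\mathcal K(M_1)$ is the kernel of the identity.

Let $s\in W$ be a simple reflection. The module $M_s^*$ is the direct image of $\cO_{\mathcal X_s}(*\Delta)$. Since $\Delta$ is a smooth divisor in $\mathcal X_s$, the Hodge filtration on $\cO_{\mathcal X_s}(*\Delta)$ is the filtration by pole order.

Let $t$ be a local equation of $\Delta$ in $\mathcal X_s$. The graded module is generated by $t^{-1}$. The annihilator of this generator is generated by the symbols of the vector fields tangent to $\Delta$. It defines the reduced union of the zero section of $T^*\mathcal X_s$ and the conormal bundle of $\Delta$.

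Hence $\gr M_s^*$ is a line bundle on the reduced union of the conormal bundles of $\mathcal X_s$ and $\Delta$ in $X\times X$. It is the pull-back of
$$
\omega_{\mathcal X_s}(\Delta)\otimes\omega_{X\times X}^{-1}\simeq L_\rho\boxtimes L_\rho,
$$
where we have used \eqref{eq:canonical}. By (B3), $\mathcal K(M_s^*)$ is the kernel of $T_s$.

The usual relations between standard and costandard objects give $M_s^*\star M_s\simeq M_1$. They also give $M_w\simeq M_{s_1}\star\dots\star M_{s_l}$ for a reduced decomposition $w=s_1\cdots s_l$. By Lemma~\ref{lem:convolution}, $\mathcal K(M_s)$ is the kernel of $T_s^{-1}$, and $\mathcal K(M_w)$ is the kernel of $T_{s_l}^{-1}\cdots T_{s_1}^{-1}=T_w^{-1}$.
\end{proof}

By Lemma~\ref{lem:kernel},
$$
R\Gamma(T^*X,\theta_\mu T_w^{-1}\pi^*\cG)\simeq R\Gamma\big(T^*X\times T^*X,\ \mathcal K(M_w)\otimes^L(\pi^*\cG\boxtimes\pi^*L_\mu)\big).
$$
We push forward along the affine morphism $\pi\times\pi$ and use the projection formula. By the flatness in Lemma~\ref{lem:tensor}, the tensor product need not be derived. This proves part \textit{ii)} of Proposition~\ref{prop:hodge}.

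\end{document}
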